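\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Se}{\mathcal{S}_{\mathrm{e}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Perturbed Fourier interpolation]{On Kadetz-type theorems for Fourier interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use phase functions to study perturbations $\sqrt{n+\eps_n}$ of the Radchenko--Viazovska nodes. We prove that Fourier interpolation persists when $|\eps_n|\leq\delta n^{-1/2}$, and that uniqueness can fail for every slower rate of decay. In particular, this disproves the analog of Kadetz' theorem conjectured by Ramos and Sousa, and shows that their weaker conjecture, on perturbations of size $n^{-a}$, holds precisely for $a\geq 1/2$.
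\end{abstract}

\maketitle

\section{Introduction}

Let $\Se$ be the space of even Schwartz functions on $\R$, and let
\[
\widehat f(\xi)=\int_{\R}f(x)e^{-2\pi i x\xi}\,dx.
\]
By a \textit{sequence of nodes} we mean a sequence $\Lambda=\{\lambda_n\}_{n\geq 0}$ of the form
\begin{equation}\label{nodes}
\lambda_0=0,\qquad \lambda_n=\sqrt{n+\eps_n},\quad \eps_n\in[-1/4,1/4],\quad n\geq 1.
\end{equation}
Two such sequences $\Lambda$ and $\Gamma$ form a \textit{uniqueness pair} if
\[
f\in\Se,\quad f|_{\Lambda}=0,\quad \widehat f|_{\Gamma}=0\qquad\Longrightarrow\qquad f=0.
\]
The unperturbed sequence $\{\sqrt n\}$ is denoted by $\Lambda_0$.

Radchenko and Viazovska discovered that $(\Lambda_0,\Lambda_0)$ is a uniqueness pair, \cite{RV}. Using modular forms, they constructed functions $a_n\in\Se$ for which
\begin{equation}\label{RV formula}
f(x)=\sum_{n\geq 0}f(\sqrt n)\,a_n(x)+\sum_{n\geq 0}\widehat f(\sqrt n)\,\widehat{a_n}(x),\qquad f\in\Se.
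\end{equation}
The construction depends on the exact position of the nodes. Our goal is to find how far the nodes may be moved.

For the sampling formula of band limited functions the answer is classical. By Kadetz' theorem \cite{Kad}, the integers may be replaced by $n+\eps_n$ whenever $\sup|\eps_n|<1/4$, and Avdonin \cite{Avd} extended this to perturbations which are small on average. (For recent results over more general spectra see \cite{ABM,AA}.)

A perturbation theorem for (\ref{RV formula}) was obtained by Ramos and Sousa, \cite{RS}. They showed that a formula of the same type holds for the nodes (\ref{nodes}) if
\[
|\eps_n|\leq\delta n^{-5/4}
\]
with a small $\delta>0$. Versions in higher dimensions are given in \cite{RSt}. In the last section of \cite{RS} it is conjectured that a full analog of Kadetz' theorem holds, and a weaker conjecture is proposed as well:
\begin{itemize}
\item[I.] There exists $\delta>0$ so that $(\Lambda,\Lambda)$ is a uniqueness pair whenever $\sup|\eps_n|\leq\delta$.

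\vspace{5pt}

\item[II.] For every $a>0$ there exists $\delta>0$ so that $(\Lambda,\Lambda)$ is a uniqueness pair whenever $|\eps_n|\leq\delta n^{-a}$.
\end{itemize}

We show that both conjectures are false. In Theorem \ref{thm:negative} we prove that if $\gamma_n$ are any positive numbers with
\begin{equation}\label{intro negative}
\sqrt n\,\gamma_n\rightarrow\infty,
\end{equation}
then there exist $|\eps_n|\leq\gamma_n$ for which $(\Lambda,\Lambda)$ is not a uniqueness pair.

The rate in (\ref{intro negative}) is sharp. In Theorem \ref{thm:positive} we prove that there exists $\delta>0$ so that $f$ is stably determined by its samples whenever
\begin{equation}\label{intro positive}
|\eps_n|\leq\delta n^{-1/2}.
\end{equation}
This lowers the exponent $5/4$ to its optimal value, and shows that the assertion in II holds if and only if $a\geq 1/2$. In fact, we only need the perturbations to be small, and their \textit{oscillation} over blocks of length $\sqrt n$ to obey the bound (\ref{intro positive}). Perturbations which do not decay, such as $\sqrt{n+\eps}$ with a small constant $\eps$, are therefore allowed.

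Uniqueness pairs have also been studied without reference to (\ref{RV formula}). Kulikov, Nazarov and Sodin \cite{KNS} showed that, away from the critical density, uniqueness is decided by the size of the gaps: it holds if the products $|\lambda_n|(\lambda_{n+1}-\lambda_n)$ have upper limit smaller than $1/2$, and fails if they have lower limit larger than $1/2$. The sequences (\ref{nodes}) have exactly the critical density. At this density, Berghaus, Bondarenko, Radchenko, Seip and Sun \cite{BBRSS} analyzed the basis functions of (\ref{RV formula}). They showed that these do not give a Riesz basis in the Hilbert space of \cite{KNS}, and that their zeros provide non-uniqueness pairs with many extra points. Each such zero set misses a point of $\Lambda_0$. We are not aware of an earlier counterexample to I or II, or of an earlier result which reaches (\ref{intro positive}).

Our extension to slowly varying perturbations draws on the treatment of exponential bases by Pavlov and Hru\v{s}\v{c}\"{e}v \cite{Pav,HNP}, in the quantitative form given to it by Alemany and Nitzan \cite{AN}. There the perturbed sequence is replaced by a \textit{phase function}, which is a smoothed version of its counting function. The phase is split into a part that has to be small and a part that is harmless, and a lower bound for the system is derived from this splitting.

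We use a similar splitting in Lemma \ref{lem:phase}, though the estimates of \cite{AN} do not apply to our nodes. Both of our theorems rest on the Fourier multiplier
\begin{equation}\label{intro multiplier}
\sin\pi\big(\eta^2-\tfrac14\big).
\end{equation}
The stability theorem uses the fact that it does not vanish at the origin. The counterexample uses the fact that it does vanish elsewhere. There we first construct a small phase which is in resonance with the zeros of (\ref{intro multiplier}), and then read off the nodes.

\begin{remark}
Two more ideas are borrowed. Applying Wirtinger's inequality between consecutive nodes, to both $f$ and $\widehat f$, is the method of \cite{KNS}. We use a weighted version and keep track of what is left after the leading terms cancel. The counterexample adapts the mechanism of von Neumann and Wigner \cite{NW}, in which an oscillating potential of size $1/x$ creates an eigenvalue inside the continuous spectrum of a Schr\"odinger operator.
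\end{remark}

The paper has three further sections. In Section 2 we fix the norms and explain how the multiplier (\ref{intro multiplier}) arises. In Section 3 we introduce the phase function of a sequence of nodes and prove the stability theorem. In Section 4 we construct the counterexample. From the earlier sections it uses only Lemma \ref{lem:chirp}.

\section{Fourier interpolation and a multiplier}

In this section we collect some basic estimates for samples. We then write a function as a combination of the chirps $e^{\pm\pi i x^2}$, and translate its samples on $\Lambda_0$ into information about the amplitudes.

\subsection{Norms and samples}

Let $\|\cdot\|$ be the norm of $L^2(\R)$, and put
\[
D=\frac{1}{2\pi i}\frac{d}{dx},\qquad T=D^2-x^2,\qquad E(x)=e^{\pi i x^2}.
\]
Then $Dx-xD=1/(2\pi i)$, and the Fourier transform takes $Df$, $xf$ and $Tf$ to $\xi\widehat f$, $-D\widehat f$ and $-T\widehat f$ respectively. We write $M(D)$ for the Fourier multiplier with symbol $M$.

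For an integer $k\geq0$ let
\[
\|f\|_k^2=\sum_{i+j\leq k}\|x^iD^jf\|^2.
\]
These norms define the topology of the Schwartz space. By the Leibniz rule, the following operators are bounded in each of them: the Fourier transform, multiplication by $E$ or $\overline E$, and $M(D)$ when $M$ and all its derivatives are bounded. Moreover, $\|f\|_k^2$ is equivalent to $\sum_j(1+j)^k|c_j|^2$, where $c_j$ are the Hermite coefficients of $f$ (see e.g. \cite{ReSi}, Appendix to Section V.3). Hence for $k\geq1$ and every $t>0$,
\begin{equation}\label{interpolation}
\|f\|_{k-1}\leq t\|f\|_k+C(k,t)\|f\|.
\end{equation}
In Sections 2 and 3, the letter $C$ denotes constants which depend only on the orders of the norms involved.

The discrete counterpart of $\|f\|_k$, for a sequence of nodes $\Lambda$, is
\[
[f]_{\Lambda,k}^2=|f(0)|^2+\sum_{n\geq1}n^{k-1/2}|f(\lambda_n)|^2.
\]

The only result on Fourier interpolation that we use is the following.

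\begin{theorem}[\cite{RV}, Theorem 2]\label{thm:RV}
The map $f\mapsto\big(\{f(\sqrt n)\}_{n\geq0},\{\widehat f(\sqrt n)\}_{n\geq0}\big)$ is a bijection of $\Se$ onto the space of pairs of rapidly decreasing sequences $(\{x_n\},\{y_n\})$ which satisfy $\sum_{k\in\Z}x_{k^2}=\sum_{k\in\Z}y_{k^2}$.
\end{theorem}

This is a continuous bijection between Fr\'echet spaces, so its inverse is continuous. In particular, there exist an integer $m_0\geq3$ and a constant $C$ so that
\begin{equation}\label{RV bound}
\|f\|\leq C\big([f]_{\Lambda_0,m_0}+[\widehat f\,]_{\Lambda_0,m_0}\big),\qquad f\in\Se.
\end{equation}

\subsection{Moving the nodes}

The interval $I_n=[\sqrt{n-1/2},\sqrt{n+1/2}]$, $n\geq 1$, has length comparable to $n^{-1/2}$. So every smooth function $F$ satisfies
\begin{equation}\label{sobolev}
\sup_{I_n}|F|^2\leq C\int_{I_n}\big(n^{1/2}|F|^2+n^{-1/2}|F'|^2\big).
\end{equation}

\begin{lemma}\label{lem:move}
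Let $s\in\{0,1\}$ and $k\geq s+2$. If two sequences of nodes $\Lambda$ and $\Lambda'$ satisfy $|\lambda_n^2-(\lambda'_n)^2|\leq t\,n^{-s/2}$ for all $n\geq1$, then
\[
[f]_{\Lambda',k}\leq[f]_{\Lambda,k}+Ct\|f\|_{k-s},\qquad f\in\Se.
\]
\end{lemma}

\begin{proof}
The points $\lambda_n$ and $\lambda_n'$ lie in $I_n$, at distance at most $t\,n^{-(s+1)/2}$ from each other. Applying (\ref{sobolev}) to $f'$ we get
\[
n^{k-1/2}|f(\lambda_n)-f(\lambda'_n)|^2\leq Ct^2\int_{I_n}\big(|x^{k-s-1}f'|^2+|x^{k-s-2}f''|^2\big).
\]
It remains to sum over $n$.
\end{proof}

Thus a perturbation of size $n^{-1/2}$ gains one order in the scale of norms. To treat it we need a version of (\ref{RV bound}) which loses no more than one order.

\subsection{Chirps and amplitudes}

Denote
\[
\Theta(\eta)=\frac{\pi}{2}\Big(\eta^2-\frac14\Big),\qquad U=e^{-2i\Theta(D)}.
\]

\begin{lemma}\label{lem:chirp}
Every Schwartz function $A$ satisfies
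\begin{equation}\label{chirp}
\widehat{EA}(\xi)=\overline{E(\xi)}\,(UA)(\xi),\qquad \widehat{\overline EA}(\xi)=E(\xi)\,(U^{-1}A)(-\xi).
\end{equation}
Further, let $b\in\Se$ be real valued, and put $X=\cos\Theta(D)\,b$ and $Y=\sin\Theta(D)\,b$. Then
\begin{equation}\label{XY}
f(x)=X(x)\sin\pi x^2+Y(x)\cos\pi x^2
\end{equation}
is a real valued function in $\Se$, and $\widehat f=-f$.
\end{lemma}

\begin{proof}
Completing the square gives $\widehat{EA}=\overline E\cdot(E*A)$. As the Fourier transform of $E$ is $e^{\pi i/4}\overline E=e^{-2i\Theta}$, the first identity follows. The second is proved in the same way.

Since $\Theta$ is real and even, $X$ and $Y$ are real valued functions in $\Se$. Put $A=X+iY=e^{i\Theta(D)}b$, so that $f=\im(EA)$. Then $UA=e^{-i\Theta(D)}b=\overline A$, and so $\widehat{EA}=\overline{EA}$. On even functions the Fourier transform commutes with complex conjugation. Hence $\widehat f=\im(\overline{EA})=-f$.
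\end{proof}

Note that by (\ref{chirp}) the operators $U$ and $U^{-1}$ are bounded in all the norms $\|\cdot\|_k$.

On $\Lambda_0$ the two chirps agree, as $E(\sqrt n)=\overline{E(\sqrt n)}=(-1)^n$. If $Tf$ is small, then $f$ is a combination of the chirps with slowly varying amplitudes. The samples of $f$ and of $\widehat f$ then give two relations between the amplitudes. These relations are independent because of the factor $e^{\pi i/4}$ in $U$. The next proposition makes this precise.

\begin{proposition}\label{prop:amplitudes}
For $m\geq 2$ and $f\in\Se$,
\[
\|f\|_m\leq C\big(\|Tf\|_{m-1}+\|f\|_{m-1}+[f]_{\Lambda_0,m}+[\widehat f\,]_{\Lambda_0,m}\big).
\]
\end{proposition}

\begin{proof}
Denote the sum in parentheses by $\mathcal E$. Define the odd functions
\[
A=\overline E\,(x+D)f,\qquad B=E\,(x-D)f.
\]
Since $2xf=EA+\overline EB$ and $2Df=EA-\overline EB$, it suffices to show that $\|A\|_{m-1}$ and $\|B\|_{m-1}$ are at most $C\mathcal E$. A direct computation gives
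\[
DA=\overline E\Big(Tf+\frac{f}{2\pi i}\Big),\qquad DB=E\Big(-Tf+\frac{f}{2\pi i}\Big),
\]
and therefore
\begin{equation}\label{DA}
\|DA\|_{m-1}+\|DB\|_{m-1}\leq C\mathcal E.
\end{equation}

We apply (\ref{chirp}) to $EA$ and to $\overline EB$. Recalling that $B$ is odd, we get $(\xi-D)\widehat f=\overline E\,UA$ and $(\xi+D)\widehat f=E\,U^{-1}B$. Thus $2\xi\widehat f=\overline E\,UA+E\,U^{-1}B$. It follows that the odd functions
\[
p=A+B,\qquad q=UA+U^{-1}B
\]
satisfy
\[
|p(\sqrt n)|=2\sqrt n\,|f(\sqrt n)|,\qquad |q(\sqrt n)|=2\sqrt n\,|\widehat f(\sqrt n)|.
\]
By (\ref{DA}) we also have $\|Dp\|_{m-1}+\|Dq\|_{m-1}\leq C\mathcal E$. For $n\geq1$,
\[
\int_{\sqrt{n-1}}^{\sqrt n}|p|^2\leq Cn^{-1/2}|p(\sqrt n)|^2+Cn^{-1}\int_{\sqrt{n-1}}^{\sqrt n}|p'|^2.
\]
We multiply by $n^{m-1}$ and sum, to get $\|(1+|x|)^{m-1}p\|\leq C\mathcal E$. The remaining terms of $\|p\|_{m-1}$ contain a derivative, and are bounded by $\|Dp\|_{m-1}$. The same argument applies to $q$. Hence
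\begin{equation}\label{pq}
\|p\|_{m-1}+\|q\|_{m-1}\leq C\mathcal E.
\end{equation}

Now $(U-U^{-1})A=q-U^{-1}p$. The symbol of $U-U^{-1}$ is $\sigma(\eta)=-2i\sin\pi(\eta^2-1/4)$, and $\sigma(0)\neq0$. Let $M_1$ be a smooth function of compact support which equals $1/\sigma$ near the origin, and let $M_2(\eta)=(1-M_1(\eta)\sigma(\eta))/\eta$. Both functions are bounded together with all their derivatives, and
\[
A=M_1(D)(q-U^{-1}p)+M_2(D)DA.
\]
By (\ref{DA}) and (\ref{pq}) we get $\|A\|_{m-1}\leq C\mathcal E$. The same bound follows for $B=p-A$.
\end{proof}

\section{Lower bounds for perturbed nodes}

In this section we estimate the term $\|Tf\|_{m-1}$ of Proposition \ref{prop:amplitudes} by the samples, and deduce the stability theorem. We work with the following class of nodes.

\begin{definition}\label{def:regular}
A sequence of nodes (\ref{nodes}) is \textit{$\delta$-regular} if for every $n\geq 1$,
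\[
|\eps_n|\leq\delta\qquad\textrm{and}\qquad\max_{n\leq k\leq n+\sqrt n}|\eps_k-\eps_n|\leq\frac{\delta}{\sqrt n}.
\]
\end{definition}

Every sequence with $|\eps_n|\leq\delta/(2\sqrt n)$ is $\delta$-regular. So is every sequence with $\eps_n=\eps$ for all $n\geq1$, where $|\eps|\leq\delta$.

\subsection{The phase function}

We first split a regular perturbation into two parts. The slowly varying part is recorded in a smooth phase $\varphi$, and the remainder is of size $n^{-1/2}$. Throughout this section we assume that $\delta$ is smaller than a suitable absolute constant.

\begin{lemma}\label{lem:phase}
Let $\Lambda$ be $\delta$-regular. Then there exist a smooth function $\varphi(x)=x^2-\alpha(x)$ on $[1/2,\infty)$, with
\begin{equation}\label{alpha}
|\alpha(x)|\leq\delta,\qquad|\alpha'(x)|+|\alpha''(x)|+|\alpha'''(x)|\leq\frac{C\delta}{x},\qquad\varphi'(x)\geq x,
\end{equation}
and a sequence of nodes $\Lambda^*=\{\lambda_n^*\}$, so that
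\begin{equation}\label{star}
\varphi(\lambda_n^*)=n\quad\textrm{and}\quad|\lambda_n^2-(\lambda_n^*)^2|\leq\frac{C\delta}{\sqrt n},\qquad n\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Let $j\geq1$ and $j^2\leq n\leq(j+1)^2$. One can get from $j^2$ to $n$ in three steps of length at most $j$, and so
\begin{equation}\label{block}
|\eps_n-\eps_{j^2}|\leq3\delta/j.
\end{equation}
Fix a smooth function $\chi:[0,1]\rightarrow[0,1]$ which equals $0$ near $0$ and $1$ near $1$. Put $\alpha=\eps_1$ on $[1/2,1]$, and
\[
\alpha(x)=\eps_{j^2}+(\eps_{(j+1)^2}-\eps_{j^2})\chi(x-j),\qquad j\leq x\leq j+1.
\]
Then (\ref{alpha}) follows from (\ref{block}), and the equation $\varphi(\lambda_n^*)=n$ has a unique solution for each $n\geq 1$. We put $\lambda_0^*=0$. Since $(\lambda_n^*)^2=n+\alpha(\lambda_n^*)$, we have $|\lambda_n^*-\sqrt n|\leq\delta$. Therefore
\[
|\lambda_n^2-(\lambda_n^*)^2|\leq|\eps_n-\alpha(\sqrt n)|+|\alpha(\sqrt n)-\alpha(\lambda_n^*)|\leq\frac{C\delta}{\sqrt n},
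\]
by (\ref{block}) and (\ref{alpha}).
\end{proof}

\subsection{A weighted Wirtinger inequality}

The phase function provides an explicit solution of a Sturm--Liouville equation whose zeros are the points $\lambda_n^*$. This leads to the following one-sided estimate.

\begin{lemma}\label{lem:wirtinger}
Let $\Lambda$ be $\delta$-regular, let $m\geq3$ and $f\in\Se$, and put $s=[f]_{\Lambda^*,m+1}$. Then
\[
-\langle x^mTx^mf,f\rangle\leq C\big(\delta\|f\|_m^2+\|f\|_{m-1}^2+s^2+s\|Tf\|_{m-1}\big).
\]
\end{lemma}

\begin{proof}
Consider the Hermitian form
\[
\mathfrak t(u,v)=\int_0^\infty\big(Du\,\overline{Dv}-x^2u\overline v\big)\,dx,
\]
and let $u=x^mf$. As $u$ is either even or odd, $\langle x^mTx^mf,f\rangle=2\,\mathfrak t(u,u)$.

Let $\ell$ be the continuous function on $[0,\infty)$ which agrees with $u$ on $\Lambda^*$ and is affine between consecutive nodes. Then $\ell(0)=0$. Since $\lambda^*_{n+1}-\lambda^*_n$ is comparable to $(n+1)^{-1/2}$,
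\begin{equation}\label{ell}
\int_0^\infty\big(|\ell'|^2+(1+x^2)|\ell|^2\big)\leq C\sum_{n\geq1}n^{1/2}|u(\lambda_n^*)|^2\leq Cs^2.
\end{equation}
With $v=u-\ell$ we have
\[
\mathfrak t(u,u)=\mathfrak t(v,v)+2\re\mathfrak t(u,\ell)-\mathfrak t(\ell,\ell).
\]
By (\ref{ell}), $|\mathfrak t(\ell,\ell)|\leq Cs^2$. The function $x^{-1}Tu-x^{m-1}Tf$ is a linear combination of $x^{m-2}Df$ and $x^{m-3}f$. An integration by parts therefore gives
\[
|\mathfrak t(u,\ell)|=\Big|\int_0^\infty Tu\cdot\overline\ell\,\Big|\leq Cs\,\|x^{-1}Tu\|\leq Cs\big(\|Tf\|_{m-1}+\|f\|_{m-1}\big).
\]

It remains to bound $\mathfrak t(v,v)$ from below. The function $\psi=(\varphi')^{-1/2}\sin\pi\varphi$ solves $-\psi''=W\psi$, where by (\ref{alpha}),
\[
W=\pi^2(\varphi')^2+\frac{\varphi'''}{2\varphi'}-\frac34\Big(\frac{\varphi''}{\varphi'}\Big)^2\geq4\pi^2x^2-C\delta-\frac{C}{x^2}.
\]
For $n\geq1$ the points $\lambda_n^*$ and $\lambda_{n+1}^*$ are consecutive zeros of $\psi$. Hence the lowest Dirichlet eigenvalue of $-d^2/dx^2-W$ on the interval between them is $0$. As $v$ vanishes at both endpoints, $\int|v'|^2\geq\int W|v|^2$ over this interval. On $[0,\lambda_1^*]$ we simply drop the term $|Dv|^2$. Altogether,
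\[
\mathfrak t(v,v)\geq-C\int_0^\infty\Big(\delta+\frac{1}{1+x^2}\Big)|v|^2\geq-C\big(\delta\|f\|_m^2+\|f\|_{m-1}^2+s^2\big).
\]
The three estimates give the lemma.
\end{proof}

The Fourier transform changes the sign of $T$. So if we apply the lemma to both $f$ and $\widehat f$, the two one-sided estimates combine into a bound for a sum of squares.

\begin{proposition}\label{prop:T}
Let $\Lambda$ and $\Gamma$ be $\delta$-regular and let $m\geq3$. Then every $f\in\Se$ satisfies
\[
\|Tf\|_{m-1}\leq C\big(\sqrt\delta\,\|f\|_m+\|f\|_{m-1}+[f]_{\Lambda,m+1}+[\widehat f\,]_{\Gamma,m+1}\big).
\]
\end{proposition}

\begin{proof}
Put $s=[f]_{\Lambda^*,m+1}+[\widehat f\,]_{\Gamma^*,m+1}$. By Plancherel's theorem,
\[
\langle\xi^mT\xi^m\widehat f,\widehat f\,\rangle=-\langle D^mTD^mf,f\rangle.
\]
Hence Lemma \ref{lem:wirtinger}, applied to $f$ and to $\widehat f$, gives
\begin{equation}\label{sum}
\langle(D^mTD^m-x^mTx^m)f,f\rangle\leq C\big(\delta\|f\|_m^2+\|f\|_{m-1}^2+s^2+s\|Tf\|_{m-1}\big).
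\end{equation}

Let $L_j=x^jD^{m-1-j}T$ and consider the symmetric operator
\[
\Delta=D^mTD^m-x^mTx^m-\sum_{j=0}^{m-1}L_j^*L_j.
\]
It is a real linear combination of words of length $2m+2$ in the letters $x$ and $D$. It would vanish if the letters commuted, because
\[
(\xi^{2m}-x^{2m})(\xi^2-x^2)=(\xi^2-x^2)^2\sum_{j=0}^{m-1}x^{2j}\xi^{2(m-1-j)}.
\]
Interchanging adjacent letters $x$ and $D$ changes a word by $\pm1/(2\pi i)$ times a word which is shorter by two letters. Hence $\Delta=iR$, where $R$ is a real linear combination of words of length $2m$. Since $\Delta$ is symmetric, $\Delta=i(R-R^*)/2$. The words of $R^*$ are those of $R$ written backwards. So $R-R^*$ is a linear combination of words of length $2m-2$, and
\[
|\langle\Delta f,f\rangle|\leq C\|f\|_{m-1}^2.
\]

It follows that $\sum_j\|L_jf\|^2$ is also bounded by the right hand side of (\ref{sum}), with a larger constant. By the definition of the norms and by (\ref{interpolation}),
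\[
\|Tf\|_{m-1}^2=\sum_j\|L_jf\|^2+\|Tf\|_{m-2}^2\leq\sum_j\|L_jf\|^2+\frac12\|Tf\|_{m-1}^2+C\|Tf\|^2.
\]
Here $\|Tf\|\leq C\|f\|_{m-1}$, since $m\geq3$. We conclude that
\[
\|Tf\|_{m-1}\leq C\big(\sqrt\delta\,\|f\|_m+\|f\|_{m-1}+s\big).
\]
Finally, (\ref{star}) and Lemma \ref{lem:move} give $s\leq[f]_{\Lambda,m+1}+[\widehat f\,]_{\Gamma,m+1}+C\delta\|f\|_m$.
\end{proof}

\subsection{Stable recovery}

Recall the integer $m_0$ from (\ref{RV bound}).

\begin{theorem}\label{thm:positive}
For every integer $m\geq m_0$ there exist $\delta>0$ and $C>0$ with the following property. If $\Lambda$ and $\Gamma$ are $\delta$-regular sequences of nodes, then
\begin{equation}\label{lower bound}
\|f\|_m\leq C\big([f]_{\Lambda,m+1}+[\widehat f\,]_{\Gamma,m+1}\big),\qquad f\in\Se.
\end{equation}
In particular, $(\Lambda,\Gamma)$ is a uniqueness pair. This applies whenever the perturbations in both sequences are bounded by $\delta/(2\sqrt n)$.
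\end{theorem}

\begin{proof}
Denote
\[
S=[f]_{\Lambda,m+1}+[\widehat f\,]_{\Gamma,m+1},\qquad S_0=[f]_{\Lambda_0,m}+[\widehat f\,]_{\Lambda_0,m}.
\]
By Lemma \ref{lem:move} with $s=0$ we have $S_0\leq S+C\delta\|f\|_m$. Propositions \ref{prop:amplitudes} and \ref{prop:T} now give
\[
\|f\|_m\leq C\big(\sqrt\delta\,\|f\|_m+\|f\|_{m-1}+S\big).
\]
By (\ref{interpolation}) we may replace $\|f\|_{m-1}$ by $\|f\|$ in this inequality, at the cost of a larger constant. By (\ref{RV bound}), $\|f\|\leq CS_0\leq CS+C\delta\|f\|_m$. We arrive at
\[
\|f\|_m\leq C\sqrt\delta\,\|f\|_m+CS,
\]
where $C$ depends only on $m$. It remains to choose $\delta$ with $C\sqrt\delta\leq1/2$.
\end{proof}

The lower bound yields an interpolation formula in the usual way.

\begin{corollary}\label{cor:formula}
Let $\Lambda=\{\lambda_n\}$ and $\Gamma=\{\mu_n\}$ be as in Theorem \ref{thm:positive}. Then there exist functions $b_n,c_n$ on $\R$, with
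\[
\sup_{x\in\R}\sum_{n\geq0}(1+n)^{-m-1/2}\big(|b_n(x)|^2+|c_n(x)|^2\big)<\infty,
\]
so that
\[
f(x)=\sum_{n\geq0}f(\lambda_n)\,b_n(x)+\sum_{n\geq0}\widehat f(\mu_n)\,c_n(x),\qquad f\in\Se.
\]
\end{corollary}

\begin{proof}
We have $|f(x)|\leq C\|f\|_m$. By (\ref{lower bound}), the value $f(x)$ is a linear functional of the samples, bounded uniformly in $x$ with respect to their weighted $\ell^2$ norm. Extend it to the whole weighted $\ell^2$ space without increasing its norm, and apply the Riesz representation theorem.
\end{proof}

\begin{remark}\label{rem:loss}
In (\ref{lower bound}) the index $m+1$ cannot be replaced by $m$, even for $\Lambda=\Gamma=\Lambda_0$. Indeed, for large $R$ let
\[
A(x)=e^{-\pi x^2/R^2}\cos\pi x,\qquad f(x)=A(x)\sin\pi x^2.
\]
Then $f$ vanishes on $\Lambda_0$, and $\|f\|_m\geq cR^{m+1/2}$. By (\ref{chirp}), on $\Lambda_0$ we have $|\widehat f\,|=|\sin(2\Theta(D))A|$. The function $\widehat A$ consists of two Gaussians of height $R/2$ and width $1/R$, centered at the zeros $\pm1/2$ of $\sin2\Theta$. With (\ref{sobolev}) this gives
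\[
[\widehat f\,]_{\Lambda_0,m}\leq C\|\sin(2\Theta(D))A\|_m\leq CR^{m-1/2}.
\]
\end{remark}

\section{The failure of a Kadetz-type theorem}

In this section we construct a function of the form (\ref{XY}) which has a zero very close to each point of $\Lambda_0$. If we had $Y=VX$ with a small function $V$, then $f$ would vanish wherever the phase $\pi x^2+\arctan V(x)$ belongs to $\pi\Z$. We will solve this equation approximately, with amplitudes that decay faster than every power of $x$ and with $V$ only slightly larger than $1/x$.

\subsection{Resonant frequencies}

For $p,q\in\Z$ denote
\[
e_{p,q}(x)=e^{2\pi i\eta_{p,q}x},\qquad\eta_{p,q}=\frac{p+q\sqrt{17}}{2},
\]
and let $\mathcal T$ be the algebra of finite linear combinations of these exponentials. We have
\[
\Theta(\eta_{p,q})=\frac{\pi}{8}\big(p^2+17q^2-1+2pq\sqrt{17}\big).
\]
Hence $\sin\Theta(\eta_{p,q})=0$ if and only if $pq=0$ and $p+q$ is odd. In this case we say that $e_{p,q}$ is \textit{resonant}.

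The leading term of our amplitude will be
\[
g(x)=\cos\pi x+\frac1{10}\cos(\sqrt{17}\,\pi x).
\]
Since $\Theta(1/2)=0$ and $\Theta(\sqrt{17}/2)=2\pi$, it satisfies
\begin{equation}\label{g}
\sin\Theta(D)\,g=0,\qquad\cos\Theta(D)\,g=g.
\end{equation}
We also note that
\begin{equation}\label{simple}
|g(x)|\leq1/5\quad\Longrightarrow\quad|g'(x)|\geq1.
\end{equation}
Indeed, at such a point $|\cos\pi x|\leq0.3$, so $|\sin\pi x|\geq0.95$ and $|g'(x)|\geq\pi(0.95-0.42)$.

The next lemma is the reason for using two incommensurable frequencies.

\begin{lemma}\label{lem:algebra}
Every $h\in\mathcal T$ can be written as
\[
h=vg+\sin\Theta(D)\,c,\qquad v,c\in\mathcal T,\quad v(0)=0.
\]
\end{lemma}

\begin{proof}
The image of $\mathcal T$ under $\sin\Theta(D)$ is the span of the non-resonant exponentials. We write $\equiv$ for equality modulo this span. Since
\[
20g=10e_{1,0}+10e_{-1,0}+e_{0,1}+e_{0,-1},
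\]
for odd $p$ and $q$ with $|p|,|q|\geq3$ we have
\[
20g\,e_{p,1}\equiv e_{p,0},\qquad20g\,e_{1,q}\equiv10e_{0,q}.
\]
In addition,
\[
20g\,e_{\pm2,0}\equiv10e_{\pm1,0}+10e_{\pm3,0},\qquad20g\,e_{0,\pm2}\equiv e_{0,\pm1}+e_{0,\pm3}.
\]
So every resonant exponential, and hence every $h\in\mathcal T$, is congruent to $vg$ for some $v\in\mathcal T$. As $g\,e_{2,2}\equiv0$, we may replace $v$ by $v-v(0)e_{2,2}$.
\end{proof}

\subsection{A slowly varying envelope}

Let $\gamma_n>0$ satisfy $\sqrt n\,\gamma_n\rightarrow\infty$, and let $0<\tau\leq1/4$ be a small absolute constant, to be fixed at the end. All constants in the rest of this section, including those in the $O$-notation, are independent of $\tau$ and of $\{\gamma_n\}$.

We choose numbers $R_j\geq\tau^{-2}$, $j\geq1$, so that the function
\[
\rho(x)=\sum_{j\geq1}\frac{1}{|x|+R_j}
\]
satisfies
\begin{equation}\label{rho}
\rho(\sqrt n)\leq\tau\gamma_n\quad(n\geq1),\qquad\rho(x)^2\leq\frac{1}{|x|+R_1}\quad(x\in\R).
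\end{equation}
This is possible because, as $R\rightarrow\infty$ with $R_1$ fixed,
\[
\sup_{n\geq1}\frac{1}{(\sqrt n+R)\gamma_n}\rightarrow0,\qquad\sup_{x\in\R}\frac{(|x|+R_1)^{1/2}}{|x|+R}\rightarrow0.
\]
Thus the $R_j$ may be chosen in turn, so that the $j$-th term of $\rho$ is at most $2^{-j}\tau\gamma_n$ at $x=\sqrt n$, and at most $2^{-j}(|x|+R_1)^{-1/2}$ everywhere. (For $j=1$ the latter holds since $R_1\geq4$.) Note that
\begin{equation}\label{tempered}
\rho(x)\leq\tau,\qquad\rho(x+s)\leq(1+|s|)\rho(x),\qquad x,s\in\R.
\end{equation}

Define
\[
w(z)=\prod_{j\geq1}\Big(1+\frac{z^2}{R_j^2}\Big)^{-1},\qquad\kappa(z)=-\frac{w'(z)}{w(z)}=\sum_{j\geq1}\Big(\frac{1}{z-iR_j}+\frac{1}{z+iR_j}\Big).
\]
Both functions are analytic in a neighborhood of the strip $\Sigma=\{|\im z|\leq1\}$. On $\R$ the function $w$ is positive and even, and it decays faster than every power of $|x|$. The function $\kappa$ is real and odd there. In $\Sigma$ we have $|z\pm iR_j|\geq(|\re z|+R_j)/2$, and so
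\begin{equation}\label{kappa}
|\kappa^{(k)}(z)|\leq2^{k+2}k!\,\rho(\re z)^{k+1},\qquad z\in\Sigma,\quad k\geq0.
\end{equation}
In particular $|\kappa|\leq1$ in $\Sigma$, which gives
\begin{equation}\label{w}
|w(z)|\leq e^{|z-x|}w(x),\qquad z\in\Sigma,\quad x\in\R.
\end{equation}
Finally, by (\ref{rho}),
\begin{equation}\label{kappa below}
\kappa(x)\geq\frac{2x}{x^2+R_1^2}\geq\frac{1}{(x+R_1)^2}\geq\rho(x)^4,\qquad x\geq\frac12.
\end{equation}

To keep the constants independent of the choice of the $R_j$, we work with formal expressions. Let $\M$ be the algebra of polynomials in the indeterminates $\kappa,\kappa',\kappa'',\dots$ with coefficients in $\mathcal T$. We give $\kappa^{(k)}$ the weight $k+1$, and denote by $\M_k$ the set of polynomials all of whose monomials have weight at least $k$. Each element of $\M$ defines a function on $\Sigma$. By (\ref{kappa}), a fixed element of $\M_k$ is $O(\rho^k)$ there, and so is its derivative. If $a\in\M$ then $wa$ is a Schwartz function.

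Complex conjugation and the reflection $x\mapsto-x$ act on $\M$. Both take $e_{p,q}$ to $e_{-p,-q}$. The first fixes $\kappa^{(k)}$, and the second multiplies it by $(-1)^{k+1}$. We call an element \textit{symmetric} if it is fixed by both. Such an element defines a real valued even function on $\R$.

If $\beta$ is a monomial in $\kappa,\kappa',\dots$ of weight $k$, then $w^{-1}(w\beta)'=\beta'-\kappa\beta$ is a combination of monomials of weight $k+1$. We may therefore define linear operators $\mathsf C$ and $\mathsf S$ on $\M$ by
\begin{equation}\label{formal}
\beta\,e_{p,q}\longmapsto e_{p,q}\sum_{j=0}^{20}\frac{M^{(j)}(\eta_{p,q})}{j!}\,w^{-1}D^j(w\beta),
\end{equation}
with $M=\cos\Theta$ and $M=\sin\Theta$ respectively. These operators preserve each $\M_k$. Modulo $\M_{k+1}$, they act on $\M_k$ by applying $M(D)$ to the coefficients. Since $M$ is real and even, they commute with conjugation and with reflection.

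\begin{lemma}\label{lem:expansion}
For every fixed $a\in\M$ we have, on $\R$,
\[
\cos\Theta(D)(wa)=w\,\mathsf Ca+O(w\rho^{21}),\qquad\sin\Theta(D)(wa)=w\,\mathsf Sa+O(w\rho^{21}).
\]
\end{lemma}

\begin{proof}
It suffices to prove the corresponding statement for $M=e^{\pm i\Theta}$ and $a=\beta e_{p,q}$. Put $F=w\beta$ and $\eta=\eta_{p,q}$. The operator $M(D)$ is the convolution with $c_\pm e^{\mp2\pi iy^2}$, for a suitable constant $c_\pm$. Thus
\begin{equation}\label{contour}
M(D)(Fe_{p,q})(x)=e_{p,q}(x)\,c_\pm\int F(x+y)\,e^{2\pi i\eta y\mp2\pi iy^2}\,dy.
\end{equation}
We move the integration from $\R$ to the curve
\[
y(s)=s\mp i\max\{-1,\min\{s,1\}\},\qquad s\in\R.
\]
This is allowed, since $F$ tends to zero at infinity in $\Sigma$ and the exponential is bounded between the two curves. On the new curve the exponential is $O(e^{-4\pi|s|})$. Integrating along it, we have the Fresnel integral and its derivatives in $\eta$:
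\begin{equation}\label{moments}
c_\pm\int(2\pi iy)^j\,e^{2\pi i\eta y\mp2\pi iy^2}\,dy=M^{(j)}(\eta),\qquad j\geq0.
\end{equation}

The function $F^{(21)}/w$ belongs to $\M_{21}$. By Taylor's formula on the segment from $x$ to $x+y(s)$, and by (\ref{tempered}) and (\ref{w}),
\[
\Big|F(x+y(s))-\sum_{j=0}^{20}\frac{F^{(j)}(x)}{j!}\,y(s)^j\Big|\leq C(1+|s|)^{42}e^{|s|}\,w(x)\rho(x)^{21}.
\]
We insert this into (\ref{contour}) and apply (\ref{moments}). The polynomial gives $w$ times the expression in (\ref{formal}), and the remainder gives $O(w\rho^{21})$.
\end{proof}

\subsection{An amplitude with a small phase}

We now solve the equation $Y=VX$ to high order, with one modification. When a zero of $X$ comes very close to a node, the function (\ref{XY}) has two nearby zeros, and even a tiny error could push both off the real line. To prevent this we add a small term, $-\kappa^5g'$, whose sign keeps the two zeros real.

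\begin{lemma}\label{lem:formal}
There exist symmetric elements $a\in g+\M_1$ and $V\in\M_1$, such that all the coefficients of $V$ vanish at the origin and
\[
\mathsf Sa-V\,\mathsf Ca+\kappa^5g'\in\M_{21}.
\]
\end{lemma}

\begin{proof}
We show by induction on $k\geq1$ that the residual $r=\mathsf Sa-V\,\mathsf Ca+\kappa^5g'$ can be placed in $\M_k$. For $k=1$ take $a=g$ and $V=0$, and use (\ref{g}).

Assume that $r\in\M_k$. We apply Lemma \ref{lem:algebra} to each coefficient of $r$. This gives $v,c\in\M_k$, with the coefficients of $v$ vanishing at the origin, so that
\begin{equation}\label{step}
r-vg-\mathsf Sc\in\M_{k+1}.
\end{equation}
The elements $g$ and $\kappa^5g'$ are symmetric, and hence so is $r$. Averaging (\ref{step}) over conjugation and reflection, we may assume that $v$ and $c$ are symmetric too.

Replace $a$ by $a-c$ and $V$ by $V+v$. The new residual is
\[
(r-vg-\mathsf Sc)-v\,(\mathsf Ca-g)+(V+v)\,\mathsf Cc.
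\]
By (\ref{g}) we have $\mathsf Ca-g\in\M_1$. So all three terms belong to $\M_{k+1}$.
\end{proof}

We fix $a$ and $V$ as in the lemma. As formal expressions, they do not depend on $\tau$ or on the numbers $R_j$.

\subsection{From the phase to the nodes}

We can now complete the construction.

\begin{theorem}\label{thm:negative}
Let $\{\gamma_n\}_{n\geq1}$ be positive numbers with $\sqrt n\,\gamma_n\rightarrow\infty$. Then there exist real numbers $|\eps_n|\leq\min\{\gamma_n,1/4\}$ and a real valued function $f\in\Se$, not identically zero, so that $\widehat f=-f$ and
\[
f(0)=0,\qquad f(\sqrt{n+\eps_n})=0\quad\textrm{for all }n\geq1.
\]
In particular, for these nodes $(\Lambda,\Lambda)$ is not a uniqueness pair.
\end{theorem}

\begin{proof}
Put $G=\mathsf Ca$. Then $G$ and $V$ are real valued on $\R$, and
\begin{equation}\label{GV}
G=g+O(\rho),\qquad G'=g'+O(\rho),\qquad V=O(\rho).
\end{equation}
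Let $f_0$ be the function (\ref{XY}) which corresponds to $b=wa$. By Lemma \ref{lem:chirp} it is real valued, belongs to $\Se$, and satisfies $\widehat{f_0}=-f_0$. By Lemmas \ref{lem:expansion} and \ref{lem:formal},
\begin{equation}\label{asymptotics}
\frac{f_0}{w}=G\sin\pi x^2+(VG-\kappa^5g')\cos\pi x^2+O(\rho^{21}).
\end{equation}

Since $V(0)=\kappa(0)=0$, we have $f_0(0)=O(\rho(0)^{21})$. The Hermite function $H(x)=(1-4\pi x^2)e^{-\pi x^2}$ satisfies $\widehat H=-H$ and $H(0)=1$. We define
\[
f=f_0-f_0(0)H,
\]
so that $\widehat f=-f$ and $f(0)=0$. By (\ref{tempered}) and (\ref{w}) we have $\rho(0)\leq(1+|x|)\rho(x)$ and $w(x)\geq e^{-|x|}$. Hence $f_0(0)H=O(w\rho^{21})$, and (\ref{asymptotics}) holds also with $f$ in place of $f_0$.

Fix $n\geq1$ and put $\rho_n=\rho(\sqrt n)$. On the interval $|x-\sqrt n|\leq1$ we have $\rho_n/2\leq\rho\leq2\rho_n$. So $|V|\leq L\rho_n$ there, with an absolute constant $L\geq1$. We assume that $L\tau\leq1/4$, and denote
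\[
x_\pm=\sqrt{n\pm L\rho_n},\qquad J=[x_-,x_+].
\]
By (\ref{rho}) and (\ref{tempered}) we have $L\rho_n\leq\min\{\gamma_n,1/4\}$. It therefore suffices to show that $f$ takes both positive and negative values on $J$. This will also show that $f\neq0$. Note that $x_-\geq1/2$ and
\begin{equation}\label{length}
\frac{\rho_n}{\sqrt n}\leq x_+-x_-\leq2L\tau.
\end{equation}

The function $\cos\pi x^2$ is bounded away from zero on $J$. So on this interval
\begin{equation}\label{h}
h:=\frac{f}{w\cos\pi x^2}=GQ-\kappa^5g'+O(\rho^{21}),\qquad\textrm{where }Q=\tan\pi x^2+V.
\end{equation}
In particular $h=GQ+O(\rho_n^5)$. Since $\tan(\pi L\rho_n)\geq\pi L\rho_n$, we have
\begin{equation}\label{Q}
Q(x_+)\geq\rho_n,\qquad Q(x_-)\leq-\rho_n.
\end{equation}
We show that $h$ changes sign on $J$, provided that $\tau$ is smaller than an absolute constant.

Assume first that $|g|\geq1/10$ throughout $J$. By (\ref{GV}), the function $G$ has a constant sign on $J$, and $|G|\geq1/20$. By (\ref{Q}), the values of $GQ$ at $x_+$ and $x_-$ have opposite signs and moduli at least $\rho_n/20$. As $h=GQ+O(\rho_n^5)$, the values $h(x_\pm)$ have opposite signs as well.

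Assume now that $|g|<1/10$ at some point of $J$. By (\ref{length}) we have $|g|\leq1/5$ throughout $J$. By (\ref{simple}) and (\ref{GV}) there is a sign $\sigma=\pm1$ so that
\[
\sigma g'\geq1\quad\textrm{and}\quad\sigma G'\geq1/2\qquad\textrm{on }J.
\]
Let $x_*\in J$ be a zero of $Q$. From (\ref{h}) and (\ref{kappa below}) we get
\[
\sigma h(x_*)\leq-\rho(x_*)^{20}+C\rho(x_*)^{21}<0.
\]
On the other hand, (\ref{length}) gives $\sigma G(x_+)-\sigma G(x_-)\geq\rho_n/(2\sqrt n)$. So one of the numbers $\sigma G(x_+)$ and $-\sigma G(x_-)$ is at least $\rho_n/(4\sqrt n)$. By (\ref{Q}), at the corresponding endpoint
\[
\sigma h\geq\frac{\rho_n^2}{4\sqrt n}-C\rho_n^5\geq\frac{\rho_n^2}{\sqrt n}\Big(\frac14-C\tau\Big)>0,
\]
where we used the bound $\rho_n^2\leq1/\sqrt n$ from (\ref{rho}). Thus $h$ changes sign on $J$ in this case too.

None of the restrictions placed on $\tau$ depends on $n$, and the proof is complete.
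\end{proof}

Together, Theorems \ref{thm:positive} and \ref{thm:negative} decide the two conjectures of Ramos and Sousa for every exponent.

\begin{corollary}
Let $a\geq0$. The following are equivalent:
\begin{itemize}
\item[i.] There exists $\delta>0$ so that $(\Lambda,\Lambda)$ is a uniqueness pair for every sequence of nodes with $|\eps_n|\leq\delta n^{-a}$.

\vspace{5pt}

\item[ii.] $a\geq1/2$.
\end{itemize}
\end{corollary}

\begin{proof}
If $a\geq1/2$, apply Theorem \ref{thm:positive} with $m=m_0$. If $a<1/2$ and $\delta>0$, apply Theorem \ref{thm:negative} with $\gamma_n=\delta n^{-a}$.
\end{proof}

\end{document}
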